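\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\cR}{\check{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\Large\bf Quantum Sugawara operators without the fusion procedure}
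\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jing, Liu and Molev on Sugawara operators for the
quantum affine algebra of type $A$: the series attached to a standard tableau has central
coefficients at the critical level and depends only on the shape of the tableau.
The fusion procedure is replaced by a commutation lemma, which follows in one line
from the seminormal form for the Hecke algebra. The same lemma gives
the Harish-Chandra images of the operators.
\end{abstract}

\section{Introduction}
\label{sec:int}

At the critical level, the completed enveloping algebra of an affine Lie algebra acquires
a large center, formed by the {\em Sugawara operators}; see the books \cite{f} and \cite{m}.
Their counterparts for quantum affine algebras go back to \cite{rs} and were
studied further in \cite{de}. The general construction uses the universal $R$-matrix to attach
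a series with central coefficients to each finite-dimensional representation.

In type $A$ one can work in the $RLL$ presentation and write the
{\em quantum Sugawara operators} down explicitly. This was done for one-column Young diagrams
in \cite{fjmr}. Jing, Liu and Molev \cite{jlm} then introduced a series $S_\La(z)$
for every standard tableau $\La$, using the corresponding primitive idempotent of the Hecke algebra.
Their main result \cite[Thm~3.1]{jlm} states that the coefficients of $S_\La(z)$ are central
and that the series depends only on the shape of $\La$.
The proof relies on the {\em fusion procedure} \cite{c}, \cite{imo}, \cite{n}, which
recovers the idempotent by consecutive evaluations of a product of $R$-matrices.
It serves to show that certain products of $L$-operators preserve the image of the idempotent.
The independence of the tableau takes a separate calculation with matrix units.
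The later versions for $q$-immanants \cite{jlm2} and for quantum affine
superalgebras \cite{jlz} follow the same route.

In this paper we prove the theorem (Theorem~\ref{thm:main}) without the fusion procedure,
Schur elements or explicit formulas for the matrix units. The idea is to treat all tableaux at once.
Multiply each product of $L$-operators by its idempotent and sum over all standard tableaux.
The sum commutes with the Hecke algebra, and this can be seen directly
(Lemma~\ref{lem:key}). Both the invariance of the images and the independence of the tableau
are formal consequences. The only facts we quote for the main theorem are the seminormal form
and the standard properties of the $R$-matrix: the Hecke relations, the Yang--Baxter equation
and crossing symmetry.

The last step of the proof, in which a generator matrix is moved through the trace by
crossing symmetry, is the argument of \cite{rs}, \cite{fjmr} and \cite{jlm} in a condensed form.
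A commutation property of the sum over tableaux of a given shape also appears in
\cite[Lemma~4.3]{jlm}, as part of a calculation modelled on \cite{o}.
There it comes after the main theorem and is deduced with the help of the fusion procedure;
our contribution is its direct proof and the reversal of this order.
Forming the sum amounts to substituting Jucys--Murphy elements for the spectral parameters.
That device is familiar from the Drinfeld functor \cite{d}, \cite{cp} and from
the universal Capelli identities \cite{z}.

In the final section, which is not needed for the main theorem, we apply the same lemma to
find the Harish-Chandra images of the series $S_\La(z)$. They are sums over reverse tableaux,
which corrects the order of the entries in \cite[Thm~4.2]{jlm}; see Remark~\ref{rem:rev}.
All references to \cite{jlm} are to its arXiv version.

\section{Young basis and a commutation lemma}
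\label{sec:he}

Fix $q\in\CC^\times$, not a root of unity. The {\em Hecke algebra} $\Hc_m$ has generators
$T_1,\dots,T_{m-1}$ which satisfy the braid relations together with $(T_k-q)(T_k+q^{-1})=0$.

\paragraph{Young basis.}
In this section and the next, a {\em tableau} $\La$ is a Young diagram with $m$ boxes filled bijectively
with $1,\dots,m$. It is {\em standard} if its rows and columns increase.
The {\em content} of a box $\al=(i,j)$ is $c(\al)=j-i$, and $c_k(\La)$ is the content of the box
containing $k$. Interchanging $k$ and $k+1$ in $\La$ gives a tableau $\si_k\La$,
which need not be standard. For standard $\La$ the number $d=c_{k+1}(\La)-c_k(\La)$ is nonzero,
and we put
\[
T_k(\La)=T_k-\frac{q-q^{-1}}{1-q^{-2d}}.
\]
We need the following part of the {\em seminormal form} \cite{dj}, \cite{h}.
There is an isomorphism $\Hc_m\cong\bigoplus_{\la\vdash m}\End V_\la$, where $V_\la$ has
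a basis $v_\La$ indexed by the standard tableaux of shape $\la$, and
\begin{equation}\label{semi}
T_k(\La)\,v_\La\in\CC\, v_{\si_k\La}.
\end{equation}
Here $v_{\si_k\La}=0$ if $\si_k\La$ is not standard.
Let $e_{\La\Ga}\in\Hc_m$ be the matrix units for these bases and set $e_\La=e_{\La\La}$.
The $e_\La$ are orthogonal idempotents with sum $1$.

\paragraph{Action in the tensor space.}
With $e_{ij}$ denoting the matrix units of $\End\CC^n$, put
\[
R=q\sum_i e_{ii}\ot e_{ii}+\sum_{i\ne j}e_{ii}\ot e_{jj}+(q-q^{-1})\sum_{i<j}e_{ij}\ot e_{ji},
\qquad P=\sum_{i,j}e_{ij}\ot e_{ji},
\]
and $\cR=PR$. As usual, subscripts indicate the tensor factors in which a matrix acts.
The algebra $\Hc_m$ acts on $(\CC^n)^{\ot m}$ by $T_k\mapsto\cR_k:=\cR_{k,k+1}$ \cite{j}.
We write $\cR_k(\La)$, $\Ec_{\La\Ga}$ and $\Ec_\La$ for the images of $T_k(\La)$, $e_{\La\Ga}$
and $e_\La$, and $\tr$ for the trace over the factors $1,\dots,m$.

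Suppose that an element $X_\La\in(\End\CC^n)^{\ot m}\ot\Ac$ is given for each tableau $\La$,
where $\Ac$ is a vector space. Call this family {\em admissible} if
\begin{equation}\label{adm}
\cR_k(\La)\,X_\La=X_{\si_k\La}\,\cR_k(\La)
\qquad\text{for all $k$ and all standard $\La$.}
\end{equation}
Products and inverses of admissible families, whenever defined, are clearly admissible.

\begin{lem}\label{lem:key}
If the family $X_\La$ is admissible, then the sum
$\Xb=\sum_\Ga X_\Ga\Ec_\Ga$ over all standard tableaux commutes with the action of $\Hc_m$.
Consequently, for standard $\La$ we have
\begin{equation}\label{inv}
X_\La\Ec_\La=\Ec_\La X_\La\Ec_\La,
\end{equation}
and $\tr X_\La\Ec_\La$ depends only on the shape of $\La$.
\end{lem}

\begin{proof}
Let $\La$ be standard. By \eqref{semi}, $\Ec_\Ga\cR_k(\La)\Ec_\La=0$ unless $\Ga=\si_k\La$. Therefore
\[
\Xb\,\cR_k(\La)\,\Ec_\La=X_{\si_k\La}\,\cR_k(\La)\,\Ec_\La
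=\cR_k(\La)\,X_\La\,\Ec_\La=\cR_k(\La)\,\Xb\,\Ec_\La.
\]
Since $\cR_k(\La)$ differs from $\cR_k$ by a scalar, this says that $[\Xb,\cR_k]\,\Ec_\La=0$.
Summing over $\La$ gives $[\Xb,\cR_k]=0$.

Now \eqref{inv} follows from $X_\La\Ec_\La=\Xb\Ec_\La=\Ec_\La\Xb\Ec_\La$.
If $\Ga$ is standard of the same shape as $\La$, then
$\tr\Xb\Ec_\La=\tr\Xb\Ec_{\La\Ga}\Ec_{\Ga\La}=\tr\Ec_{\Ga\La}\Xb\Ec_{\La\Ga}=\tr\Xb\Ec_\Ga$.
\end{proof}

By an {\em $L$-operator} we mean an $n\times n$ matrix $M(v)$, whose entries are power series in $v$
or in $v^{-1}$ over some algebra, such that
\begin{equation}\label{lop}
(w\cR-v\cR^{-1})\,M_1(v)M_2(w)=M_1(w)M_2(v)\,(w\cR-v\cR^{-1}).
\end{equation}

\begin{lem}\label{lem:lop}
For any $L$-operator $M(v)$ the following family is admissible:
\[
M_\La(z)=M_1(zq^{-2c_1(\La)})\cdots M_m(zq^{-2c_m(\La)}).
\]
\end{lem}

\begin{proof}
Use \eqref{lop} in the factors $k$ and $k+1$, with $v=zq^{-2c_k(\La)}$ and $w=zq^{-2c_{k+1}(\La)}$.
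As $\cR^{-1}=\cR-q+q^{-1}$, we have $w\cR_k-v\cR_k^{-1}=(w-v)\cR_k(\La)$,
and this matrix commutes with the other factors of $M_\La(z)$. Cancel $w-v$ to get \eqref{adm}.
\end{proof}

\section{Centrality of the Sugawara operators}
\label{sec:so}

The $R$-matrix of the quantum affine algebra is
\[
R(x)=\frac{f(x)}{q-q^{-1}x}\,P\,(\cR-x\cR^{-1}),
\]
where the series $f(x)\in 1+x\,\CC[[x]]$ is fixed by the equation
\[
f(xq^{2n})=f(x)\,\frac{(1-xq^2)(1-xq^{2n-2})}{(1-x)(1-xq^{2n})}.
\]
It obeys the Yang--Baxter equation \cite{j}
\begin{equation}\label{ybe}
R_{12}(x)R_{13}(xy)R_{23}(y)=R_{23}(y)R_{13}(xy)R_{12}(x)
\end{equation}
and the {\em crossing symmetry relations} \cite{fr}
\begin{equation}\label{cs}
\big(R_{12}(x)^{-1}\big)^{t_2}D_2\,R_{12}(xq^{2n})^{t_2}=D_2,\qquad
R_{12}(xq^{2n})^{t_1}D_1\big(R_{12}(x)^{-1}\big)^{t_1}=D_1.
\end{equation}
Here $t_a$ is the transposition in the factor $a$ and
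$D=\operatorname{diag}[q^{n-1},q^{n-3},\dots,q^{-n+1}]$.

Let $\U$ be the {\em quantum affine algebra $\U_q(\wh\gl_n)$ at the critical level} \cite{rs}.
Its generators are the coefficients of the entries
$l^\pm_{ij}(u)=\sum_{r\geqslant0}l^\pm_{ij}[\mp r]\,u^{\pm r}$
of two $n\times n$ matrices $L^\pm(u)$. The relations are
$l^+_{ji}[0]=l^-_{ij}[0]=0$ for $i<j$, \ $l^+_{ii}[0]\,l^-_{ii}[0]=l^-_{ii}[0]\,l^+_{ii}[0]=1$, and
\begin{align}
R(u/v)\,L^\pm_1(u)L^\pm_2(v)&=L^\pm_2(v)L^\pm_1(u)\,R(u/v),\label{rll}\\
R(uq^{n}/v)\,L^+_1(u)L^-_2(v)&=L^-_2(v)L^+_1(u)\,R(uq^{-n}/v).\label{rllpm}
\end{align}
The matrices $L^\pm(u)$ are invertible because their constant terms are.
Multiplying \eqref{rll} by $P$ and cancelling the scalar factor shows that they are $L$-operators.

Grade $\U$ by $\deg l^\pm_{ij}[r]=r$, and let $J_p$ be the left ideal generated by the homogeneous
elements of degree at least $p$. Since $J_{p+|r|}\,a\subset J_p$ for $a$ of degree $r$,
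the product extends by continuity to the completion\footnote{In \cite{fjmr} and \cite{jlm}
the ideal $J_p$ is described as generated by the $l^-_{ij}[r]$ with $r\geqslant p$.
Products of total degree at least $p$ have to be included as well for the series \eqref{sla}
to be defined. Indeed, already for $n=m=1$ its constant term involves
$l^+_{11}[-r]\,l^-_{11}[1]^r$ for all $r$.}
\[
\wt\U=\varprojlim\,\U/J_p.
\]
The coefficient of $z^{-r}$ in $L^-_\La(z)^{-1}$ has degree $r$, so it tends to zero as $r\to\infty$.
Hence the product of any matrix over $\U((z))$ with $L^-_\La(z)^{-1}$, in this order,
converges coefficientwise in $\wt\U$. Using the notation of Lemma~\ref{lem:lop}, put
\[
L_\La(z)=L^+_\La(z)\,L^-_\La(zq^{-n})^{-1},\qquad \Db=D_1\cdots D_m.
\]
The series of \cite{jlm} attached to a standard tableau $\La$ is
\begin{equation}\label{sla}
S_\La(z)=\tr\, L_\La(z)\,\Db\,\Ec_\La.
\end{equation}

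\begin{thm}\label{thm:main}
For every standard tableau $\La$, all coefficients of $S_\La(z)$ are central in $\wt\U$.
Standard tableaux of the same shape give the same series.
\end{thm}

\begin{proof}
The family $L_\La(z)$ is admissible by Lemma~\ref{lem:lop}. So is the constant family $\Db$,
because $D\ot D$ commutes with $\cR$. The second assertion is now
Lemma~\ref{lem:key} applied to $L_\La(z)\Db$.

For the first, adjoin a tensor factor $\End\CC^n$ with the label $0$. As $\U$ is dense in $\wt\U$,
we only need to show that $S_\La(z)$ commutes with $L_0=L_0^\pm(u)$.
For $a=1,\dots,m$ define
\begin{alignat*}{3}
M_a(v)&=R_{0a}(u/v)^{-1},\qquad& N_a(v)&=R_{0a}(u/v)\qquad&&\text{if }\ L_0=L^+_0(u),\\
M_a(v)&=R_{a0}(vq^{n}/u),\qquad& N_a(v)&=R_{a0}(vq^{-n}/u)^{-1}\qquad&&\text{if }\ L_0=L^-_0(u).
\end{alignat*}
In both cases, the relations \eqref{rll}, \eqref{rllpm} and \eqref{cs} can be rewritten as
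\begin{gather}
L_0\,L^+_a(v)=M_a(v)\,L^+_a(v)\,L_0\,N_a(v),\label{one}\\
L_0\,N_a(v)\,L^-_a(vq^{-n})^{-1}=L^-_a(vq^{-n})^{-1}M_a(vq^{-2n})^{-1}L_0,\label{two}\\
M_a(v)^{t_a}D_a\big(M_a(vq^{-2n})^{-1}\big)^{t_a}=D_a.\label{three}
\end{gather}
Moreover, \eqref{ybe} says that $M(v)$ is an $L$-operator, with entries acting in the factor $0$.
So the families $A_\La=M_\La(z)$ and $B_\La=M_\La(zq^{-2n})^{-1}$ are admissible.

Take $v=zq^{-2c_a(\La)}$ and apply \eqref{one} for $a=1,\dots,m$, then \eqref{two} for $a=m,\dots,1$.
Since $M_a$ and $N_a$ commute with $L^\pm_b$ for $b\ne 0,a$, we obtain
\begin{equation}\label{move}
L_0\,L_\La(z)=A_\La\,L_\La(z)\,B_\La\,L_0.
\end{equation}
At a fixed power of $u$, the matrices $M_a^{\pm1}$ and $N_a$ contribute only finitely many powers of $z$,
so all the products here converge.

Next, let $Y$ be a matrix which does not involve the factor $0$. Its entries commute with those
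of $M_a$, and writing out the trace over the factor $a$ gives, by \eqref{three},
\[
\tr_a M_a(v)\,Y\,M_a(vq^{-2n})^{-1}D_a
=\sum_{j,k}Y_{jk}\Big[M_a(v)^{t_a}D_a\big(M_a(vq^{-2n})^{-1}\big)^{t_a}\Big]_{jk}
=\tr_a YD_a.
\]
Using this for $a=m,\dots,1$ in turn, we get
\begin{equation}\label{trace}
\tr A_\La\,Y\,B_\La\Db=\tr Y\Db.
\end{equation}

Now drop $\La$ and $z$ from the notation. Apply successively \eqref{inv} for $B\Db$,
the cyclicity of the trace for the numerical matrix $\Ec$, \eqref{inv} for $AL$,
and \eqref{trace} for $Y=L\Ec$:
\[
\tr ALB\Db\Ec=\tr AL\,\Ec\,B\Db\,\Ec=\tr\Ec AL\Ec\,B\Db=\tr A\,L\Ec\,B\Db=\tr L\Ec\Db.
\]
The last expression is $S_\La(z)$, since $\Db$ commutes with $\Ec$.
Multiplying \eqref{move} by $\Db\Ec$ on the right and taking the trace
therefore gives $L_0\,S_\La(z)=S_\La(z)\,L_0$.
\end{proof}

\section{Harish-Chandra images}
\label{sec:hc}

Give $l^\pm_{ij}[r]$ the {\em weight} $\varepsilon_i-\varepsilon_j$ and the {\em height} $\pm(j-i)$.
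Order the generators so that the $l^+$ come before the $l^-$, and within each group
lexicographically by the triples $(\text{height},i,r)$.
Let $\U^\pm$ be the subalgebra generated by the $l^\pm_{ij}[r]$ and the inverses of the $l^\pm_{ii}[0]$;
it is graded by height. We use the Poincar\'e--Birkhoff--Witt theorem \cite[Sec.~5]{fjmr}:
the ordered monomials in the nonzero generators, with $l^+_{ii}[0]$ and $l^-_{ii}[0]$ treated as
mutually inverse, form a basis of $\U$, and likewise for $\U^\pm$.

The {\em Harish-Chandra map} $\chi$ of \cite{fjmr} is the linear map which kills
the ordered monomials containing an off-diagonal generator. In the other monomials it replaces
the series $l^\pm_{ii}(z)$ by series $l^\pm_i(z)$ whose coefficients are commuting variables,
subject to $l^+_i[0]\,l^-_i[0]=1$. We apply $\chi$ to infinite sums termwise and to matrices entrywise.
By definition, $\chi$ vanishes on elements of nonzero weight, and $\chi(ab)=\chi(a)\chi(b)$
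for $a\in\U^+$ and $b\in\U^-$. The next property is standard, but we include a proof.

\begin{lem}\label{lem:hc}
Let $a$ and $b$ both lie in $\U^+$ or both in $\U^-$. If $b$ has positive height, then $\chi(ab)=0$.
If $b$ has height zero, then $\chi(ab)=\chi(a)\chi(b)$.
\end{lem}

\begin{proof}
We may take $a\ne0$ and $b$ homogeneous in degree and height, with $ab$ of height zero.
Nonzero generators of negative height have nonzero degree, and the degrees in $\U^\pm$ have constant sign.
Hence the height of $b$ is bounded in terms of the degree of $ab$, and we prove the first claim
by downward induction on this height. Expanding first $b$ and then $a$, we reduce to the case where both
are ordered monomials and all factors of $b$ have positive height.
If the last factor of $a$ has positive height, transfer it to $b$ and use the induction hypothesis.
Otherwise $ab$ is ordered, and $\chi(ab)=0$.

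Thus $\chi$ vanishes on the left ideal of $\U^\pm$ generated by the elements of positive height.
This ideal meets the subalgebra of height zero in a two-sided ideal, which contains
all non-diagonal ordered monomials of height zero.
The second claim follows because the diagonal generators commute modulo this ideal.
Indeed, by \eqref{rll} the coefficients of one series $l^\pm_{ii}(u)$ commute, while for $i\ne j$
the series $(u-v)[l^\pm_{ii}(u),l^\pm_{jj}(v)]$ is a combination of
$l^\pm_{ji}(u)\,l^\pm_{ij}(v)$ and $l^\pm_{ji}(v)\,l^\pm_{ij}(u)$. We can name the indices
so that $l^\pm_{ij}$ has positive height.
\end{proof}

Write $L^-(z)^{-1}=[\wt l_{ij}(z)]$. The coefficients of $\wt l_{ij}(z)$ lie in $\U^-$ and have
the same weight and height as those of $l^-_{ij}(z)$. Set
\[
x_i(z)=q^{n-2i+1}\,l^+_i(z)\,\chi\big(\wt l_{ii}(zq^{-n})\big)
=q^{n-2i+1}\,\frac{l^+_i(z)\,l^-_1(zq^{-n+2})\cdots l^-_{i-1}(zq^{-n+2i-2})}
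{l^-_1(zq^{-n})\cdots l^-_i(zq^{-n+2i-2})}.
\]
The second expression comes from the one-box case of \cite[Thm~6.2]{fjmr}.
A {\em reverse tableau} is a filling of a diagram with numbers from $\{1,\dots,n\}$ which decrease
weakly along the rows and strictly down the columns.

\begin{thm}\label{thm:hc}
If $\La$ is a standard tableau of shape $\la$, then
\[
\chi\big(S_\La(z)\big)=\sum_{\Tc}\,\prod_{\al\in\la}x_{\Tc(\al)}(zq^{-2c(\al)}),
\]
where $\Tc$ runs over the reverse tableaux of shape $\la$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:key}, the matrix $X=\sum_\Ga\chi(L_\Ga(z))\,\Db\,\Ec_\Ga$ commutes with $\Hc_m$,
and $\chi(S_\La(z))=\tr X\Ec_\La$. We let matrices act on row vectors, extending scalars as needed.
For a sequence $i=(i_1\geqslant\dots\geqslant i_m)$, let $W_i$ be the span of the basis row vectors
$\langle j|$ with $j$ a permutation of $i$. By weight considerations $W_i$ is stable under $X$,
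and we compute the trace on each $W_i$.

The $(i,j)$ entries of $L^+_\Ga(z)$ and $L^-_\Ga(z)^{-1}$ are products of the form
$l^+_{i_1j_1}\cdots l^+_{i_mj_m}$ and $\wt l_{i_mj_m}\cdots\wt l_{i_1j_1}$, respectively.
If $j$ is a permutation of $i$, then $j_m\geqslant i_m$ and $j_1\leqslant i_1$,
so the last factor of each product has nonnegative height.
Removing the factors one at a time by Lemma~\ref{lem:hc}, we see that $\chi$ kills both products
unless $j=i$, and that
\[
\langle i|\,X=\langle i|\,\xi,\qquad
\xi=\sum_\Ga\,\prod_{k=1}^m x_{i_k}(zq^{-2c_k(\Ga)})\;e_\Ga.
\]

Let $\Hc_{(i)}$ be the subalgebra generated by the $T_k$ with $i_k=i_{k+1}$, and let $p\in\Hc_{(i)}$
be the idempotent of its trivial representation $T_k\mapsto q$.
The vector $\langle i|$ generates $W_i$ and is fixed by $p$. Comparing dimensions,
we get an isomorphism of right modules $W_i\cong p\Hc_m$ with $\langle i|\mapsto p$.
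Since $X$ commutes with $\Hc_m$, the operator $X\Ec_\La$ becomes $h\mapsto p\,\xi\,h\,e_\La$.
This formula maps all of $\Hc_m$ into $p\Hc_m$, so the trace may be taken over $\Hc_m$.
As $\Hc_me_\La\cong V_\la$, it equals $\tr_{V_\la}(p\,\xi)$.

Finally, group the standard tableaux $\Ga$ of shape $\la$ by the filling $\Tc$ obtained on
replacing each entry $k$ with $i_k$, and let $V_\Tc$ be the span of the corresponding vectors $v_\Ga$.
The element $\xi$ acts on $V_\Tc$ as the scalar $\prod_\al x_{\Tc(\al)}(zq^{-2c(\al)})$.
By the seminormal form, $V_\Tc$ is an $\Hc_{(i)}$-module, namely the outer tensor product of the
skew representations attached to the sets of boxes with equal entries in $\Tc$.
By the Pieri rule, a skew representation contains the trivial one exactly once if its diagram
has no two boxes in a column, and does not contain it otherwise.
So the trace of $p$ on $V_\Tc$ is $1$ if $\Tc$ is a reverse tableau and $0$ if it is not.
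It remains to sum over $i$.
\end{proof}

\begin{remark}\label{rem:rev}
In \cite[Thm~4.2]{jlm} the sum runs over semistandard tableaux, with the same ordering of
the generators. The case $n=2$, $\la=(1,1)$ shows that the entries must be reversed.
Here the image of $\Ec_\La$ is spanned by $e_1\ot e_2-q^{-1}e_2\ot e_1$, and $L^\pm_\La(z)$
multiplies this vector by
\[
\Delta^\pm(z)=l^\pm_{11}(z)\,l^\pm_{22}(zq^2)-q^{-1}l^\pm_{12}(z)\,l^\pm_{21}(zq^2)
=l^\pm_{22}(z)\,l^\pm_{11}(zq^2)-q\,l^\pm_{21}(z)\,l^\pm_{12}(zq^2).
\]
Hence $S_\La(z)=\Delta^+(z)\,\Delta^-(zq^{-2})^{-1}$. Using the second expression for $\Delta^+$
and the first for $\Delta^-$, we find
\[
\chi\big(S_\La(z)\big)=\frac{l^+_2(z)\,l^+_1(zq^2)}{l^-_1(zq^{-2})\,l^-_2(z)}=x_2(z)\,x_1(zq^2),
\]
which differs from $x_1(z)\,x_2(zq^2)$.
\end{remark}

\end{document}
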